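\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\gZ}{\mathfrak Z}
\newcommand{\gK}{\mathfrak K}
\newcommand{\BU}{\mathbf{BU}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{Real algebraic cycles and Tate spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
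The algebraic cycles on complex projective space, stabilized over dimension and codimension, form a $\Z_2$-equivariant $E_\infty$-ring space under the join. Lawson, Lima-Filho and Michelsohn computed the homotopy type and the homotopy ring of its fixed points, the real cycles. Dos Santos found its equivariant homotopy type and its product up to homotopy.

Here the $E_\infty$-ring itself is determined. It is the connective cover of the integral Tate spectrum of the circle, taken with complex conjugation. The rings of reduced real cycles and of quaternionic cycles are identified in the same way.

It follows that the canonical splitting into Eilenberg--MacLane spaces is multiplicative over the little discs in a representation $W$ if and only if $W$ is contained in the regular representation. For real cycles the splitting is $E_1$ but not $E_2$. The power operations and the infinite loop structure of the total Chern class are also described.
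\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The groups of algebraic cycles on complex projective space have been known since Lawson's work \cite{L} to be products of Eilenberg--MacLane spaces. Their colimit $\cZ$ over dimension and codimension is an $E_\infty$-ring space under the algebraic join. This structure solved Segal's problem \cite{Se} of making the total Chern class an infinite loop map \cite{BLLMM}.

Complex conjugation acts on $\cZ$, and its fixed points $\cZ_\R$ are the real cycles. The main results of Lawson, Lima-Filho and Michelsohn \cite{LLM1} are a canonical splitting of $\cZ_\R$ into Eilenberg--MacLane spaces and a ring isomorphism
\begin{equation}\label{eq:LLM}
\pi_*\cZ_\R\cong\Z[x,y]/(2y),\qquad |x|=4,\quad |y|=1.
\end{equation}
They also showed that $\cZ$ is the zeroth space of an equivariant $E_\infty$-ring spectrum $\gZ$. Dos Santos \cite{dS1} strengthened the splitting to an equivariant equivalence
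\begin{equation}\label{eq:dS}
\cZ\simeq\prod_{n\ge0}K(\underline\Z,\C^n),
\end{equation}
under which the join classifies the cup product. Quaternionic cycles are treated in \cite{LLM2} and \cite{dSL}. All these results describe the multiplication up to homotopy. As far as we know, the $E_\infty$-ring has not been identified, even for complex cycles.

Our first main result identifies it. Let $\T$ be the circle group. We construct an equivalence of equivariant $E_\infty$-ring spectra
\[
\gZ\simeq\tau_{\ge0}\gK,
\]
where $\gK$ is the Tate spectrum $H\Z^{t\T}$ with its Real structure (Theorem \ref{main}). For complex, reduced real and quaternionic cycles we obtain
\[
\gZ_\C\simeq\tau_{\ge0}H\Z^{t\T},\qquad
\widetilde\gZ_\R\simeq\tau_{\ge0}H\Z_2^{tO(1)},\qquad
\gZ_\HH\simeq\tau_{\ge0}H\Z^{t\mathrm{Pin}(2)}.
\]
For real cycles we obtain $\gZ_\R\simeq\tau_{\ge0}(\gK^{\Z_2})$, and
\[
\gZ_\R[x^{-1}]\simeq C^*(BO(2);\Z)[p_1^{-1}].
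\]
The proof rests on one geometric fact. The cone over a projective cycle is an affine cycle fixed by $\T$, and the space of these cones is equivalent to the space of \emph{homotopy} fixed points. Since the cone over a join is the product of the cones, this equivalence is strictly multiplicative. The argument also gives new proofs of \eqref{eq:LLM} and \eqref{eq:dS}.

Our second main result says exactly how much of the multiplication the splitting \eqref{eq:dS} can respect. It can be made multiplicative over the operad of little discs in a representation $W$ if and only if
\[
W\subseteq\C,
\]
where $\Z_2$ acts on $\C$ by conjugation (Theorem \ref{split}). The splitting of the real cycles is one of $E_1$-rings, but not one of $E_2$-rings (Theorem \ref{splitR}).

In \S5 we compute the transfers of the multiplicative cohomology theory and all mod 2 Dyer--Lashof operations on real cycles. We also describe the total Chern class, as an equivariant infinite loop map, without reference to cycles.

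The closest earlier work on the topological side is that of Carmeli and Luecke \cite{CL}. They gave a second solution of Segal's problem, with values in the units of $H\Z^{t\T}$. Our theorem shows that the two solutions use the same connective ring spectrum. Hahn and Yuan \cite{HY} studied $H\Z^{t\T}$ as a form of periodic integral cohomology, and Snaith \cite{Sn} showed that Segal's graded infinite loop structure does not solve Segal's problem. Our splitting map is a Real version of an idea behind Lurie's $E_2$-ring $S[\beta]$ \cite{Lu2}.

\section{Spaces of cycles}

We begin by reviewing the known results that we need. Throughout, $G=\Z_2$, $\sigma$ is the sign representation, and $\rho=1+\sigma$ is $\C$ with conjugation. A \emph{Real} vector space or bundle is a complex one with an antilinear involution. Spaces are compactly generated. A $G$-map is an \emph{equivalence} if it is a weak homotopy equivalence both on underlying spaces and on fixed points. The \emph{reduced group} of a topological $G$-module $A$ is $\widetilde A=A^G/\{c+\bar c\}$.

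Let $V$ be a Real vector space. Write $\cZ^q(\PP(V))$ for the topological group of cycles of codimension $q$ on $\PP(V)$. The group of cycles on the affine space $V$ is
\begin{equation}\label{eq:affine}
\cZ^q(V)=\cZ^q(\PP(V\oplus\C))/\cZ^{q-1}(\PP(V)).
\end{equation}
These groups have the weak topology with respect to the compact sets of differences of effective cycles of bounded degree. The topology of $\cZ^q(V)$ is independent of the compactification. Closed embeddings, flat pull-back and Cartesian products induce continuous maps on cycles \cite{FG,Li1,Li2}. The quotient \eqref{eq:affine} gives a long exact homotopy sequence, as do the corresponding fixed and reduced groups \cite{Li1,dS1,HV,T}.

\begin{theorem}[\cite{L,Lam}]\label{susp}
For $q<\dim V$, algebraic suspension $\cZ^q(\PP(V))\to\cZ^q(\PP(V\oplus\C))$ is an equivalence. It also induces an equivalence of reduced groups.
\end{theorem}

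By the five lemma, a Real linear surjection $p:V\to Q$ with $q\le\dim Q$ therefore induces an equivalence
\begin{equation}\label{eq:flat}
p^*:\cZ^q(Q)\longrightarrow\cZ^q(V),
\end{equation}
and likewise on reduced groups. For a based space $Y$, let $\Z[Y]$ be the free abelian topological group on $Y$ modulo the base point. If $q=\dim Q$, then $\cZ^q(Q)=\Z[S^Q]$, and the reduced group is $\Z_2[S^{Q^G}]$.

\subsection*{Stabilization}
Let $\cO$ be an operad of $G$-spaces. An \emph{$\cO$-ring} is a topological $G$-module $A$ with an action $\cO(k)\times A^k\to A$ of $\cO$ which is additive in each of the $k$ variables. Its additive delooping $W\mapsto A\otimes\Z[S^W]$ is a connective $\cO$-algebra in $H\underline\Z$-modules. When forming deloopings or free abelian groups, we replace spaces and operads by the realizations of their singular complexes if necessary.

Let $\cU_0$ be a complete real $G$-universe and $\cL$ its linear isometries operad, and put $\cU=\cU_0\otimes\C$. In colimits, $V$ runs over the complexifications of the finite-dimensional subrepresentations of $\cU_0$, and $v=\dim_\C V$. Following \cite[\S6]{LLM1}, put
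\[
T(V)=\cZ^v(\PP(V\oplus V)),\qquad T(0)=\Z,\qquad \cZ=\colim_V T(V).
\]
The join gives products $T(V)\times T(V')\to T(V\oplus V')$. The maps in the colimit are products with the distinguished points $\PP(V'\oplus0)$. In this way $\cZ$ is an $\cL$-ring, that is, an equivariant $E_\infty$-ring space. Its delooping is $\gZ$.

The ordinary $E_\infty$-operad $\cL^G$ acts on the underlying group, the fixed group $\cZ_\R$ and the reduced group. We call the resulting ring spectra $\gZ_\C$, $\gZ_\R$ and $\widetilde\gZ_\R$. If we tensor with $\HH$ instead of $\C$ and take the cycles fixed by the quaternion $j$, we get the spectrum $\gZ_\HH$ of quaternionic cycles of even codimension \cite[\S5]{LLM2}.

\subsection*{Cohomology}
Put $K_n=\Z[S^{n\rho}]$. Write $H^\star$ for $RO(G)$-graded cohomology with coefficients in the constant Mackey functor $\underline\Z$.

\begin{theorem}[\cite{Li3,dS2}]\label{DT}
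For a finite based $G$-complex $Y$, the spaces $\Z[S^W\wedge Y]$ form an equivariant $\Omega$-spectrum equivalent to $H\underline\Z\wedge Y$.
\end{theorem}

Thus $H^{n\rho-k}(X)=\pi_k\Map(X,K_n)^G$, and the smash product induces the cup product. We use the following standard calculations \cite{D,dS1,HK}:
\begin{equation}\label{eq:coeff}
\begin{gathered}
\bigoplus_{n,k\ge0}H^{n\rho-k}(\mathrm{pt})=\Z[u,a]/(2a),\qquad
H^\star(EG)=\Z[u^{\pm1},a]/(2a),\\
H^\star(X\times\PP^\infty)=H^\star(X)[[t]].
\end{gathered}
\end{equation}
Here $u$ has degree $2\rho-4$, $a$ has degree $\rho-1$, and $t\in H^\rho(\PP^\infty)$ is the Euler class of the hyperplane bundle. Since $K_0=\Z$ is discrete, $H^{-m\rho-k}(X)=0$ for $m>0$ and $k\ge0$.

For a Real bundle $\xi$, we form $S^\xi$ and $\Z[S^\xi]$ fibrewise. Degrees refer to complex orientations.

\begin{lemma}\label{thom}
Let $\xi',\xi$ be Real bundles of equal rank over a $G$-complex. The $G$-space of fibrewise based maps $S^{\xi'}\to\Z[S^\xi]$ of degree one is equivalent to a point. An equivariant such map extends linearly to a fibrewise equivalence $\Z[S^{\xi'}]\to\Z[S^\xi]$.
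\end{lemma}

\begin{proof}
For Real spaces $V',V$ of equal dimension, Theorem \ref{DT} shows that the degree $\Map_*(S^{V'},\Z[S^V])\to\Z$ is an equivalence. So the maps in question are the sections of a bundle whose fibres are equivariantly weakly contractible. On each fibre, such a map is homotopic to a linear isomorphism, equivariantly for the isotropy group.
\end{proof}

Taking $\xi'$ trivial of rank $n$ identifies $H^{n\rho-k}(X)$ with $\pi_k$ of the group of equivariant sections of $\Z[S^\xi]$ over $X$. We write $[\phi]$ for the class of a section $\phi$. By the uniqueness in the lemma, these classes are natural and multiplicative. The section given by the origin of each fibre has as its class the Euler class $e(\xi)$.

\section{The Tate model}

On a Real vector space, the unit scalars and the conjugation give an action of $O(2)=\T\rtimes G$. Let $E$ be the unit sphere of $\C^\infty$. For an $O(2)$-space $N$, consider the $G$-space
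\[
N^{h\T}=\Map(E,N)^\T .
\]
Every isotropy group of the $O(2)$-complex $E$ is trivial or conjugate to $G$. Hence an $O(2)$-map which is an equivalence of $G$-spaces induces an equivalence on $(-)^{h\T}$.

For a cycle $c$ on $\PP(V)$, let $\hat c$ be its cone in $V$. This is the affine part of the algebraic suspension of $c$, so it depends continuously on $c$. It is fixed by $\T$. Let $\kappa(c)$ be the constant map on $E$ with value $\hat c$.

\begin{theorem}\label{cone}
For $0\le q<\dim V$, the homomorphism
\[
\kappa:\cZ^q(\PP(V))\longrightarrow\cZ^q(V)^{h\T}
\]
is an equivalence of $G$-spaces.
\end{theorem}

To stabilize this, put
\[
B(V)=\cZ^v(V\oplus V),\qquad K(V)=\Z[S^V]^{h\T}.
\]
The groups $B(V)$ and $\Z[S^V]$ have products given by the Cartesian product of cycles. Their distinguished points are the cycle $V\oplus0$ and the origin of $V$. Multiplying pointwise on $E$, we obtain $\cL$-rings
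\[
\mathcal B=\colim_V B(V)^{h\T},\qquad \cK=\colim_V K(V).
\]
By Theorem \ref{DT}, $\cK$ is the zeroth space of the equivariant $\Omega$-spectrum
\[
\gK(W)=\colim_V\ \Z[S^W\wedge S^V]^{h\T},
\]
where $\T$ acts trivially on $W$. The operad $\cL$ acts on $\gK$ by the same products. This is the usual formula for the Tate spectrum of the circle \cite{GM}, with the conjugation retained (compare \cite{QS}). We call $\gK$ the \emph{Real Tate spectrum}. Its definition involves no algebraic geometry.

\begin{theorem}\label{main}
Let $p:V\oplus V\to V$ be the second projection. Then
\[
\cZ\xrightarrow{\ \kappa\ }\mathcal B\xleftarrow{\ p^*\ }\cK
\]
are equivalences of $\cL$-rings. Consequently $\gZ\simeq\tau_{\ge0}\gK$ as equivariant $E_\infty$-algebras over $H\underline\Z$.
\end{theorem}

Let us see how this contains the earlier results. Write $\xi(1)$ for the tensor product of $\xi$ with the hyperplane bundle on $\PP^\infty=E/\T$. Then $K(V)$ is the group of sections of $\Z[S^{V(1)}]$ over $\PP^\infty$. For a finite $G$-complex $X$, Lemma \ref{thom} and \eqref{eq:coeff} give
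\begin{equation}\label{eq:KV}
\pi_k\Map(X,K(V))^G=H^{v\rho-k}(X\times\PP^\infty)=\bigoplus_{n=0}^vH^{n\rho-k}(X)\,t^{v-n}.
\end{equation}
The inclusion $V\subset V\oplus\C$ induces multiplication by $t$. Dividing by $t^v$ and passing to the colimit gives a multiplicative isomorphism
\begin{equation}\label{eq:K}
\pi_k\Map(X,\cK)^G=\bigoplus_{n\ge0}H^{n\rho-k}(X)\,t^{-n}.
\end{equation}
For $X$ a point this is \eqref{eq:LLM}, with
\[
x=u/t^2,\qquad y=a/t .
\]
Lemma \ref{thom} supplies homomorphisms $K_n\to K(\C^n)\to\cK$ which induce the inclusions of the summands in \eqref{eq:K}. Their sum is therefore an equivalence $\bigoplus_nK_n\to\cK$. This is \eqref{eq:dS}, and its fixed points give the decomposition of $\cZ_\R$ in \cite[Theorem 3.3]{LLM1}. Since $[S^{n\rho},\cK]^G=\Z$, such an additive splitting is unique up to homotopy and signs.

In the next theorem $C^*(X;\Lambda)$ is the $E_\infty$-ring spectrum of cochains, and $\mathrm{Pin}(2)=\T\cup j\T\subset\HH$.

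\begin{theorem}\label{four}
There are equivalences of $E_\infty$-algebras over $H\Z$:
\begin{enumerate}
\item $\gZ_\C\simeq\tau_{\ge0}H\Z^{t\T}$;
\item $\widetilde\gZ_\R\simeq\tau_{\ge0}H\Z_2^{tO(1)}$;
\item $\gZ_\HH\simeq\tau_{\ge0}H\Z^{t\mathrm{Pin}(2)}$;
\item $\gZ_\R\simeq\tau_{\ge0}(\gK^G)$ and $\gZ_\R[x^{-1}]\simeq C^*(BO(2);\Z)[p_1^{-1}]$.
\end{enumerate}
\end{theorem}

The multiplicative spectra of \cite{BLLMM,LLM1,LLM2} deloop the cycles of degree one. They are therefore the connected spectra of units $sl_1$ of the corresponding Tate spectra. Theorems \ref{cone}--\ref{four} are proved in \S6.

\section{The splitting and the ring structure}

Let $W$ be a finite-dimensional real representation of $G$, and let $\mathcal D_W$ be its little discs operad. The operad $\cO_W=\mathcal D_W\times\cL$ is equivalent to $\mathcal D_W$, and it acts on $\cZ$ through $\cL$.

\begin{definition}
An \emph{$E_W$-splitting} of $\cZ$ is a chain of equivalences of $\cO_W$-rings between $\cZ$ and a graded $\cO_W$-ring $\bigoplus_{n\ge0}R_n$ with $R_n\simeq K_n$. Here \emph{graded} means that $\cO_W(k)$ carries $R_{n_1}\times\dots\times R_{n_k}$ into $R_{n_1+\dots+n_k}$. An $E_W$-splitting of the spectrum $\gZ$ is defined in the same way, with $R_n\simeq\Sigma^{n\rho}H\underline\Z$. It is not required to be $H\underline\Z$-linear.
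\end{definition}

\begin{theorem}\label{split}
The ring $\cZ$ has an $E_W$-splitting if and only if $W$ is isomorphic to a subrepresentation of $\rho$. The same is true of $\gZ$.
\end{theorem}

For the ordinary spectra $\gZ_\C$ and $\gZ_\R$ we define $E_m$-splittings similarly. The piece $R_n$ is then required to have the homotopy groups of $K_n$ and of $K_n^G$, respectively. In the notation of \cite{LLM1}, the latter are the groups $I_{n,k}$ with $n$ fixed.

\begin{theorem}\label{splitR}
The spectrum $\gZ_\R$ has an $E_m$-splitting if and only if $m\le1$. The spectrum $\gZ_\C$ has one if and only if $m\le2$.
\end{theorem}

These theorems are proved in \S7.

\section{Power operations and the total Chern class}

In this section we identify $\cZ$ with $\cK$ by Theorem \ref{main}. A $G$-map from a finite complex to $\cK$ is described by its class in \eqref{eq:K}. Note that $K(V)$ is functorial for all complex linear injections.

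\begin{lemma}\label{euler}
Let $\zeta$ be a Real bundle of rank $m$ over a finite $G$-complex $X$, and let $i:\zeta\to\cU$ be a $G$-map which is a linear injection on each fibre. Let $\phi$ be an equivariant section of the bundle $K(\zeta)$, with class $[\phi]\in H^{m\rho}(X\times\PP^\infty)$. Then $i_*\phi:X\to\cK$ has class $[\phi]/e(\zeta(1))$. The same holds relative to a subcomplex on which $\phi$ vanishes.
\end{lemma}

\begin{proof}
By compactness, $i$ embeds $\zeta$ in a trivial bundle $X\times V$. Let $\eta$ be the complement. Then $i_*\phi$ is the product of $\phi$ with the origin of $\eta(1)$, so its class is $[\phi]\,e(\eta(1))/t^v$. Finally, $e(\zeta(1))\,e(\eta(1))=t^v$.
\end{proof}

Let $\pi:Y\to X$ be an equivariant $k$-sheeted covering of finite $G$-complexes, and let $\pi_*\C$ be its permutation bundle. Given a $G$-map $Y\to K_n$, the smash product of its values on each fibre of $\pi$ is a section of $\Z[S^{\pi_*\C^n}]$. This defines the norm
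\[
N_\pi:H^{n\rho}(Y)\to H^{kn\rho}(X)
\]
of Evens \cite{E}; see also \cite{FuM}. We use the same symbol for the norm of $\pi\times\PP^\infty$. On the other hand, the $E_\infty$-structure gives a multiplicative transfer $\pi_\#:[Y,\cZ]^G\to[X,\cZ]^G$. These transfers include the total power operations. On cycles of degree one they are the transfers of the multiplicative cohomology theory.

\begin{theorem}\label{transfer}
For $\alpha\in H^{n\rho}(Y\times\PP^\infty)$,
\[
\pi_\#\Big(\frac{\alpha}{t^n}\Big)=
\frac{N_\pi(\alpha)}{\big(t^k+c_1(\pi_*\C)\,t^{k-1}+\dots+c_k(\pi_*\C)\big)^n},
\]
where the $c_i$ are the equivariant Chern classes.
\end{theorem}

\begin{proof}
The transfer is defined by a $G\times\Sigma_k$-map from the principal bundle of $\pi$ to $\cL(k)$. Represent $\alpha$ by $f:Y\to K(V)$, with $V\cong\C^n$. The map to $\cL(k)$ gives an embedding $i:\pi_*V\to\cU$, and $\pi_\#f=i_*\phi$, where $\phi$ is the product of the values of $f$ on each fibre. A smash product of maps of degree one has degree one, so $[\phi]=N_\pi(\alpha)$ by Lemma \ref{thom}. Now apply Lemma \ref{euler}.
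\end{proof}

Put $\gZ_\R/2=H\Z_2\wedge_{H\Z}\gZ_\R$. Its homotopy carries a Bockstein $\beta$ and Dyer--Lashof operations $Q^i$. The total operation $Q=\sum_iQ^i$ is additive and multiplicative \cite{La}, so the following formulas determine it.

\begin{theorem}\label{DL}
We have $\pi_*(\gZ_\R/2)=\Z_2[y,z]$, where $|z|=2$, $z^2=x$ and $\beta z=y$. Moreover
\[
Q(y)=\frac{y^2+yz}{1+y+z},\qquad Q(z)=\frac{z^2}{1+y+z}.
\]
\end{theorem}

\begin{proof}
The map $\gZ_\R\to\gZ_\R[x^{-1}]$ is split injective on homotopy groups. By Theorem \ref{four}(4) and universal coefficients, $\pi_*(\gZ_\R/2)$ therefore embeds in $\Z_2[w_1,w_2^{\pm1}]$. The embedding sends $x=u/t^2$ to $w_2^{-2}$ and $y=a/t$ to $w_1/w_2$.

The class $y$ comes from an element of order two in $\pi_1K(\C)^G$. Choose $z\in\pi_2(K(\C)^G;\Z_2)$ with Bockstein $y$. Its image is nonzero and lies in $H^0(BO(2);\Z_2)\,w_2^{-1}$, so it equals $w_2^{-1}$. Thus $\pi_*(\gZ_\R/2)$ contains the polynomial ring $\Z_2[y,z]$. By \eqref{eq:LLM} and universal coefficients, both have Poincar\'e series $1/((1-r)(1-r^2))$, so they are equal.

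On the cochains of a space, $Q$ is the total Steenrod square \cite{La}. Hence $Q(w_1)=w_1^2+w_1$ and $Q(w_2)=w_2^2+w_1w_2+w_2$. Division gives the formulas.
\end{proof}

Finally, let $\BU\subset\cZ$ be the $\cL$-space of linear cycles. It is the colimit of the Grassmannians of $v$-planes $P\subset V\oplus V$, and its inclusion is the total Chern class \cite{BLLMM,LLM1,dS1}. Let $\BU'$ be the colimit of the spaces of pairs $(P,\theta)$, where
\[
\theta:E\to\Map_*(S^{P^\perp},\Z[S^V])
\]
is a $\T$-map whose values have degree one. Pairs are multiplied by direct sum and smash product. The distinguished pair is $V\oplus0$ with the inclusion $S^V\to\Z[S^V]$. Evaluation at the origin of $P^\perp$ is an $\cL$-map $\varepsilon:\BU'\to\cK$. Its class is the ratio of Euler classes
\[
e(P^\perp(1))/t^v=\sum_i c_i(P^\perp)\,t^{-i}.
\]

\begin{theorem}
The projection $\BU'\to\BU$ is an equivalence of $\cL$-spaces. Under it and Theorem \ref{main}, the inclusion $\BU\to\cZ$ corresponds to $\varepsilon$ as a map of equivariant $\cL$-spaces.
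\end{theorem}

\begin{proof}
Define $\BU''$ like $\BU'$, with $B(V)$ in place of $\Z[S^V]$. Degrees are defined through the equivalence $p^*$. By Lemma \ref{thom}, the projections of $\BU'$ and $\BU''$ to $\BU$ are, at each stage, bundles with equivariantly weakly contractible fibres. So both are equivalences.

The second projection has a section, which assigns to $P$ the map $\theta(e)(w)=P+w$. This is continuous at $w=\infty$, since the affine plane $P+w$ then moves into the hyperplane at infinity. It has degree one for $P=V\oplus0$, hence for all $P$. The section respects products and distinguished points. We get a strictly commutative diagram of $\cL$-spaces
\[
\begin{CD}
\BU@>>>\BU''@<{p^*}<<\BU'\\
@VVV@VV{\varepsilon}V@VV{\varepsilon}V\\
\cZ@>{\kappa}>>\mathcal B@<{p^*}<<\cK
\end{CD}
\]
whose horizontal maps are equivalences and whose top row lies over $\BU$.
\end{proof}

Carmeli and Luecke \cite{CL} define their nonequivariant Euler--Tate class by the same ratio, in the language of $\infty$-categories. We do not carry out the translation between that definition and $\varepsilon$.

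\section{Proof of Theorems \ref{cone}, \ref{main} and \ref{four}}

\begin{proof}[Proof of Theorem \ref{cone}]
We use induction on $q$. For $q=0$ both groups are $\Z$. Let $q\ge1$ and write $V=V'\oplus\C$, so that $\dim V'\ge q$. Let $p:V\to V'$ be the projection. Let $r$ be restriction to the affine chart $V'=\PP(V)-\PP(V')$, and let $\ev$ be evaluation at a real point of $E$. Consider the diagram
\[
\begin{CD}
\cZ^{q-1}(\PP(V'))@>>>\cZ^q(\PP(V))@>{r}>>\cZ^q(V')\\
@V{\kappa}VV@V{\kappa}VV@VV{p^*}V\\
\cZ^{q-1}(V')^{h\T}@>>>\cZ^q(V)^{h\T}@>{\ev}>>\cZ^q(V).
\end{CD}
\]
The left square commutes.

The right square commutes up to equivariant homotopy. To see this, use coordinates $(v',z,w)$ on $V'\oplus\C\oplus\C$. Suspend a cycle $c$, rotate the last two coordinates through an angle $\vartheta$, and restrict to the chart $w=1$. The result is the affine cycle
\[
c_\vartheta=\{(v',z):(v',\,z\cos\vartheta+\sin\vartheta)\in\hat c\}.
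\]
Each of the three operations is continuous, additive and equivariant. We have $c_0=\hat c$ and $c_{\pi/2}=p^*r(c)$.

Now take homotopy groups, either of the underlying spaces or of the fixed points. We claim that the bottom row becomes a short exact sequence. Choose a Real surjection $V'\to Q'$ with $\dim Q'=q-1$, and put $Q=Q'\oplus\C$. By \eqref{eq:flat}, the bottom row is equivalent to
\[
K(Q')\longrightarrow K(Q)\xrightarrow{\ \ev\ }\Z[S^Q].
\]
In terms of \eqref{eq:KV}, with $X=G$ or a point, the first map multiplies by $t$ and the second sets $t=0$. This proves the claim.

The left vertical map is an equivalence by induction, and the right one by \eqref{eq:flat}. The first map of the top row is therefore injective on all homotopy groups. So the long exact sequence of the top row breaks into short exact sequences. The five lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
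The cone over $c\#c'$ is $\hat c\times\hat c'$, and the cone over $\PP(V\oplus0)$ is $V\oplus0$. The map $p^*$ sends a point $w\in V$ to $V\times\{w\}$. Hence
\[
T(V)\xrightarrow{\ \kappa\ }B(V)^{h\T}\xleftarrow{\ p^*\ }K(V)
\]
commute strictly with isometric isomorphisms, products and distinguished points. They therefore induce maps of $\cL$-rings. For each $V$ they are equivalences, by Theorem \ref{cone} and \eqref{eq:flat}.

The structure maps of $T(V)$, $B(V)$ and $\Z[S^V]$ carry distinct irreducible varieties to distinct irreducible varieties of the same degree. The filtration by compact sets of bounded degree shows that they are closed embeddings. The functor $(-)^{h\T}$ preserves closed embeddings. So homotopy groups commute with the three colimits, and the maps of colimits are equivalences.

Finally, the assembly maps $\cK\otimes\Z[S^W]\to\gK(W)$ form a map of $\cL$-algebras in $H\underline\Z$-modules. Its source is connective, and it is an isomorphism on underlying and fixed homotopy groups in degrees $\ge0$. So it is the connective cover.
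\end{proof}

For reduced and quaternionic cycles we need the corresponding forms of Theorem \ref{cone}.

\begin{lemma}\label{variants}
The following cone maps are weak homotopy equivalences:
\begin{enumerate}
\item for $V$ Real and $q<\dim V$,
\[
\widetilde\cZ^q(\PP(V))\to\Map\big(S(\R^\infty),\widetilde\cZ^q(V)\big)^{O(1)};
\]
\item for $V$ quaternionic and $2n<\dim_\C V$,
\[
\cZ^{2n}(\PP(V))^{j}\to\Map\big(S(\HH^\infty),\cZ^{2n}(V)\big)^{\mathrm{Pin}(2)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We repeat the proof of Theorem \ref{cone}. The exact sequence of the top row and the equivalences \eqref{eq:flat} hold for reduced groups. The homotopy $c_\vartheta$ descends to them because it is additive and equivariant. In the bottom row, $K(Q)$ is replaced by $\Map(S(\R^\infty),\Z_2[S^{Q^G}])^{O(1)}$. By the mod 2 Thom isomorphism, its $k$th homotopy group is $H^{q-k}(\R\PP^\infty;\Z_2)$. The first map of that row is multiplication by $w_1$, and the second is restriction to a point. So the row is again short exact.

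(2) Put $G=\mathrm{Pin}(2)/\T$. The cone map
\[
\cZ^{2n}(\PP(V))\to\Map(S(\HH^\infty),\cZ^{2n}(V))^\T
\]
is a $G$-map, and it is a nonequivariant equivalence by Theorem \ref{cone}. It thus induces an equivalence on homotopy fixed points. It remains to see that fixed points and homotopy fixed points agree on both sides. For the target this holds because $\mathrm{Pin}(2)$ acts freely on $S(\HH^\infty)$.

For the source we use the reduction to $0$-cycles in \cite[Theorem 2.2 and \S6]{LLM2}. It gives a $G$-equivalence $\cZ^{2n}(\PP(V))\simeq\Z\times\Z[Y]$, where $Y$ is the Thom space of the square of the hyperplane bundle on $\PP(\HH^n)$. This is a finite $G$-complex, free away from its base point. Hence $H\underline\Z\wedge Y$ is built in finitely many steps from suspensions of $H\underline\Z\wedge G_+\simeq F(G_+,H\underline\Z)$. Its fixed points therefore agree with its homotopy fixed points. By Theorem \ref{DT} the same holds for $\Z[Y]$. It holds trivially for the discrete space $\Z$.
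\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $\Gamma$ be $\T$, $O(1)$, $\mathrm{Pin}(2)$ or $O(2)$, acting on $\mathbb F=\C$, $\R$, $\HH$ or $\C$ respectively. Let $\Lambda=\Z_2$ for $O(1)$, and $\Lambda=\Z$ otherwise. Define an $E_\infty$-ring spectrum by
\[
\mathfrak B_\Gamma(W)=\colim_V\Map(E\Gamma,\Lambda[S^W\wedge S^V])^\Gamma,
\]
where $V$ runs over sums of copies of $\mathbb F$, and the linear isometries act as before.

The term $V=0$ gives an $E_\infty$-map $C^*(B\Gamma;\Lambda)\to\mathfrak B_\Gamma$. Let $e$ be the Euler class of the oriented representation $\mathbb F^2$. By the Thom isomorphism, this map identifies $\pi_*\mathfrak B_\Gamma$ with $H^{-*}(B\Gamma;\Lambda)[e^{-1}]$. The universal property of localization \cite[\S7.2.3]{Lu1} gives an $E_\infty$-equivalence
\[
\mathfrak B_\Gamma\simeq C^*(B\Gamma;\Lambda)[e^{-1}].
\]

In the first three cases $\Gamma$ acts freely on the unit sphere of $\mathbb F^2$. The $E_\infty$-map $C^*(B\Gamma;\Lambda)\to H\Lambda^{t\Gamma}$ is then also localization at $e$ \cite{GM,NS}. So $\mathfrak B_\Gamma\simeq H\Lambda^{t\Gamma}$. Part (1) now follows from Theorem \ref{main}. The proof of that theorem, with Lemma \ref{variants} in place of Theorem \ref{cone}, gives (2) and (3).

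The first statement of (4) is obtained from Theorem \ref{main} by taking fixed points. For the second, use $E\times EG$ as a model for $EO(2)$. Projection to $E$ gives an $E_\infty$-map $\gK^G\to\mathfrak B_{O(2)}$, and here $e=p_1$. By \eqref{eq:coeff}, $\pi_*\mathfrak B_{O(2)}$ is the part of $\Z[u^{\pm1},a,t^{\pm1}]/(2a)$ in integer degrees. This part is $\Z[x^{\pm1},y]/(2y)$, and the map from $\pi_*\gZ_\R$ is the inclusion. So it becomes an equivalence when $x$ is inverted.
\end{proof}

\section{Proof of Theorems \ref{split} and \ref{splitR}}

By Theorem \ref{main} we may work with $\cK$.

\subsection*{Construction of the splitting}
Let $D\subset\C$ be the open unit disc. For an effective divisor $d\in SP^n(D)$, let $f_d$ be the monic polynomial with zeros $d$, and put $V_d=\C[z]/(f_d)$. These spaces form a Real bundle over $SP^n(D)$, trivialized by $1,z,\dots,z^{n-1}$.

Let $(\gamma_1,\dots,\gamma_k)\in\mathcal D_\rho(k)$, and let $d_1,\dots,d_k$ be divisors. Put $d=\sum_l\gamma_l(d_l)$. The little discs are disjoint, so the Chinese remainder theorem gives an isomorphism
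\begin{equation}\label{eq:CRT}
V_d\longrightarrow V_{d_1}\oplus\dots\oplus V_{d_k},\qquad h\longmapsto(h\circ\gamma_1,\dots,h\circ\gamma_k).
\end{equation}
It is continuous in all the data. It commutes strictly with conjugation, with permutations and with composition of little discs.

Let $X_n$ be the space of triples $(d,i,\theta)$ in which
\begin{itemize}
\item $d\in SP^n(D)$;
\item $i:V_d\to\cU$ is a linear injection;
\item $\theta:S^{V_d}\to K(V_d)$ is a based map of degree one at each point of $E$.
\end{itemize}
The trivialization of $V_d$ makes $X_n$ a product of three $G$-spaces. Each is equivalent to a point: the first by scaling, the second because it is an infinite Stiefel manifold, and the third by Lemma \ref{thom}. So the Thom space $M_n$ of the bundle $V_d$ over $X_n$ is equivalent to $S^{n\rho}$.

An element $(\gamma,\lambda)\in\mathcal D_\rho(k)\times\cL(k)$ sends $k$ triples to the triple
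\[
\Big(\sum_l\gamma_l(d_l),\ \ \lambda\circ(i_1\oplus\dots\oplus i_k),\ \ \theta_1\wedge\dots\wedge\theta_k\Big),
\]
where we use the identification \eqref{eq:CRT}. The same identification extends this action to the Thom spaces. Hence the groups $R_n=\Z[M_n]\simeq K_n$ form a graded $\cO_\rho$-ring. The maps
\[
M_n\to\cK,\qquad (d,i,\theta;w)\longmapsto i_*\theta(w)\quad(w\in S^{V_d})
\]
commute strictly with the operad actions. They extend linearly to a map of $\cO_\rho$-rings $\bigoplus_nR_n\to\cK$.

Restrict to the fibre over a fixed point of $X_n$. The resulting map $K_n\to\cK$ is the one supplied by Lemma \ref{thom}, so it induces the inclusion of the $n$th summand of \eqref{eq:K}. Thus $\bigoplus_nR_n\to\cK$ is an equivalence, and we have an $E_\rho$-splitting.

Restricting the operad gives $E_W$-splittings for all $W\subseteq\rho$, and delooping gives splittings of $\gZ$. The underlying operad of $\cO_\rho$ is an $E_2$-operad. Its fixed points form an $E_1$-operad, since the fixed little discs are those centred on the real axis. This proves the existence statements of both theorems.

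\subsection*{The obstruction}
If $W$ is not contained in $\rho$, it contains a plane $W'$ isomorphic to $\R^2$ or to $2\sigma$. Let $C$ be the unit circle of $W'$, with the antipodal action of $\Sigma_2$. Sending $w$ to the discs of radius $\frac12$ centred at $\pm w/2$ gives a $G\times\Sigma_2$-map $C\to\mathcal D_W(2)$. It lifts to $\cO_W(2)$ because $\Sigma_2$ acts freely.

Over $C/\Sigma_2=\R\PP^1$ the permutation bundle is $\zeta=\C\oplus\ell$, where $\ell=C\times_{\pm1}\C$. For either choice of $W'$, the group $G$ acts trivially on $\R\PP^1$, and $\ell^G$ is the M\"obius bundle. The reduction $K_1^G\to\Z_2[S^1]$ carries $c_1(\ell)$ to $w_1(\ell^G)$. Therefore
\begin{equation}\label{eq:c1}
c_1(\ell)\ne0\quad\text{in }H^\rho(\R\PP^1).
\end{equation}

A based $G$-map $f$ from $S^\rho$ to an $\cO_W$-ring $A$ has an extended square
\[
P(f):\Th(\zeta)=C_+\wedge_{\Sigma_2}(S^\rho\wedge S^\rho)\longrightarrow A.
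\]
This is natural in $A$ and depends up to homotopy only on the class of $f$. Let $s:S^\rho\to K(\C)$ be an equivariant map of degree one. It generates $[S^\rho,\cK]^G=\Z$.

We have $P(s)=i_*(s\wedge s)$, where the embedding $i:\zeta\to\cU$ comes from the map $C\to\cL(2)$. The class of the section $s\wedge s$ lies in
\[
\widetilde H^{2\rho}(\Th(\zeta)\wedge\PP^\infty_+)\cong H^0(\R\PP^1\times\PP^\infty)=\Z .
\]
It has degree one on a fibre, so it is the Thom class $U$. Lemma \ref{euler} gives
\begin{equation}\label{eq:Ps}
P(s)=\frac{U}{t\,(t+c_1(\ell))}=U\,t^{-2}-U c_1(\ell)\,t^{-3}+\cdots .
\end{equation}
By \eqref{eq:c1}, the coefficient of $t^{-3}$ is nonzero.

Now suppose that there is an $E_W$-splitting. Since $[S^\rho,K_n]^G=0$ for $n\ne1$, the class $s$ comes from $R_1$. So $P(s)$ factors up to homotopy as
\[
\Th(\zeta)\xrightarrow{\ h\ }K_2\xrightarrow{\ g\ }\cK ,
\]
where $g$ is a based $G$-map. If the splitting is one of spectra, we get the same factorization by passing to zeroth spaces.

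By the Thom isomorphism, $h=mU$ for some integer $m$. The bundle $\ell$ is pulled back equivariantly from the hyperplane bundle $\ell'$ on some $\PP^N$. So $h$ is pulled back from the corresponding multiple of the Thom class, $h':\Th(\C\oplus\ell')\to K_2$. The coefficient of $t^{-3}$ in the class of $gh'$ lies in
\[
\widetilde H^{3\rho}(\Th(\C\oplus\ell'))\cong H^\rho(\PP^N)=\Z,
\]
and this group injects into ordinary cohomology. There the coefficient is pulled back from $H^6(K(\Z,4);\Z)=0$. Hence it vanishes, and so does the coefficient of $t^{-3}$ in $P(s)$. This contradicts \eqref{eq:Ps} and proves Theorem \ref{split}.

The same argument applies nonequivariantly with $C=S^2$, because $c_1(\ell)\ne0$ in $H^2(\R\PP^2;\Z)$. So $\gZ_\C$ has no $E_3$-splitting.

\subsection*{The real case}
It remains to exclude an $E_2$-splitting $\gZ_\R\simeq\bigvee_nR_n$. This needs a separate argument, since such a splitting need not come from an equivariant one. Write $H_*$ for the mod 2 homology of spectra, and let
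\[
\varphi:H_*(\gZ_\R)\longrightarrow\pi_*(\gZ_\R/2)=\Z_2[y,z]
\]
be induced by $H\Z_2\wedge\gZ_\R\to H\Z_2\wedge_{H\Z}\gZ_\R$. It is a ring map which commutes with $\beta$ and with the $Q^i$.

The ring $R_0$ is equivalent to $H\Z$. So each $R_0$-module $R_n$ is the smash product of $R_0$ with a wedge of Moore spectra. For $R_1$ the cells have dimensions $1,2$, and for $R_2$ they have dimensions $2,3,4$. Since $H_1(R_0)=0$, it follows that
\[
H_5(R_2)=H_3(R_0)\cdot H_2(R_2)+H_2(R_0)\cdot H_3(R_2).
\]
The group $H_2(R_2)$ is generated by the Hurewicz image of $y^2$. The Bockstein vanishes on $H_2(R_0)$, whereas $\beta z=y$. So $\varphi(H_2(R_0))\subset\{0,y^2\}$. Therefore $\varphi(H_5(R_2))$ lies in the ideal $(y^2)$.

Choose $z'\in H_2(R_1)$ whose Bockstein is the Hurewicz image of $y$. Then $\varphi(z')=z+\epsilon y^2$ with $\epsilon\in\Z_2$. On classes of degree two, $Q^3$ is the cup-one square, which is defined by the $E_2$-structure. Hence $Q^3z'\in H_5(R_2)$. But $Q(y^2)=Q(y)^2$ has only terms of even degree, so Theorem \ref{DL} gives
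\[
\varphi(Q^3z')=Q^3z+\epsilon\,Q^3(y^2)=yz^2\notin(y^2).
\]
This contradiction completes the proof of Theorem \ref{splitR}. \qed

\end{document}
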